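\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\bL}{\beta^{\mathrm L}}
\newcommand{\bU}{\beta^{\mathrm U}}
\newcommand{\aL}{\alpha^{\mathrm L}}
\newcommand{\aU}{\alpha^{\mathrm U}}

\title{The regularized monotonicity method:\\ short proofs for indefinite inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

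\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} Garde and Staboulis proved that regularized monotonicity tests for indefinite inclusions in electrical impedance tomography converge to the exact tests as noise and modelling error vanish. We derive this theorem, in its full generality and with an explicit error bound, from one two-sided operator inequality. We also give a short self-contained proof that the exact tests characterize the outer shape of the inclusions. It replaces sequences of localized potentials by one auxiliary potential that would violate conservation of current. For this second result we use a slightly stronger geometric condition than the published one, and we show that the published condition does not justify a step of the original proof.
\end{abstract}

\section{Introduction}

\emph{Electrical impedance tomography} (EIT) seeks the conductivity $\gamma$ of a body $\Omega\subset\R^d$ from currents and voltages on its surface. The electric potential obeys
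\begin{equation*}
\nabla\cdot(\gamma\nabla u)=0\quad\text{in }\Omega,
\end{equation*}
and in the \emph{continuum model} (CM) the datum is the Neumann-to-Dirichlet map $\Lambda(\gamma)$. Often one only wants the set $D$ where $\gamma$ differs from a known background $\gamma_0$. This \emph{inclusion} is called \emph{indefinite} when $\gamma-\gamma_0$ may take both signs.

The \emph{monotonicity method} originates with Tamburrino and Rubinacci \cite{TR}. For example, if $\gamma=1+\chi_{D_+}-\frac12\chi_{D_-}$, then every set $C$ containing $D=D_+\cup D_-$ passes the test $\Lambda(1+\chi_C)\le\Lambda(\gamma)\le\Lambda(1-\frac12\chi_C)$. Harrach and Ullrich \cite{HU} proved a converse, also for linearized tests, using the localized potentials of Gebauer \cite{Geb}. Garde and Staboulis regularized the tests against noise and modelling error, first for definite inclusions \cite{GS1} and then for irregular indefinite ones \cite{GS}. Later extensions to extreme and anisotropic inclusions \cite{CDGH,GJZ} also rest on localized potentials.

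The main theorem of \cite{GS} is its Theorem~3.1, on convergence of the regularized tests. It is our Theorem~\ref{thm:conv}, which we prove with no additional hypothesis. The proofs in \cite{GS1,GS} pass through a perturbation theorem for spectra and uniform convergence of spectral infima. We read both halves of the theorem from the single inequality \eqref{eq:sandwich}, which also makes the threshold for the errors explicit. The closest earlier argument is the treatment of one fixed operator in \cite[Remark~3.5]{HU}.

That theorem compares the regularized tests with the exact ones. What the exact tests say about $D$ is the subject of \cite[Theorem~2.7]{GS}, and here there is more to simplify. The known proof has three stages:
\begin{enumerate}[1.]
\item Localized potentials are constructed from a range-inclusion lemma and two applications of unique continuation \cite[Theorem~3.6]{HU}.
\item They are transferred to the test conductivities \cite[Lemma~3.7]{HU}.
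\item Four blow-up estimates are made, one for each test operator.
\end{enumerate}
In Theorem~\ref{thm:char} we observe that each linearized test operator dominates the nonlinear one, so only the background conductivity has to be studied. Lemma~\ref{lem:key} then needs one Riesz representation, one application of unique continuation, and one test function. That lemma is the dual form of the existence of localized potentials, and the idea of combining duality with unique continuation is Gebauer's. Probing with an interior source is familiar from the factorization method \cite{Bru}. What we add is the choice of a source and a sink, which makes the contradiction immediate.

Theorem~\ref{thm:char} covers every configuration in which the argument of \cite{GS} can be carried out. It does not cover every configuration allowed by the wording of \cite[Theorem~2.7]{GS}; see Remark~\ref{rem:geo}. This has no bearing on the main theorem.

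Section~\ref{sec:exact} treats the exact tests and Section~\ref{sec:reg} the regularized ones. Results in \cite{GS} are numbered as in the arXiv version.

\subsection{Notational remarks}

All functions are real-valued, and infima and suprema of measurable functions are essential ones. We write $\inner{\cdot,\cdot}$ for the inner product of $L^2(\partial\Omega)$, and $\sigma(S)$ for the spectrum of $S$. For self-adjoint operators, $S_1\le S_2$ means that $S_2-S_1$ is positive semi-definite. A formula containing $\pm$ or $\mp$ stands for two formulas, one with the upper signs and one with the lower.

\section{Exact monotonicity tests for indefinite inclusions}\label{sec:exact}

\subsection{The continuum model}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with smooth boundary such that $\R^d\setminus\overline\Omega$ is connected. Let $L^\infty_+(\Omega)$ consist of the bounded measurable functions with positive infimum. The subscript $\diamond$ indicates zero mean on $\partial\Omega$. For $\tau\in L^\infty_+(\Omega)$ and $f\in L^2_\diamond(\partial\Omega)$, let $u_f^\tau\in H^1_\diamond(\Omega)$ be the unique solution of
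\begin{equation}\label{eq:weak}
\int_\Omega\tau\nabla u_f^\tau\cdot\nabla v\,dx=\inner{f,v|_{\partial\Omega}}\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
The map $\Lambda(\tau)f=u^\tau_f|_{\partial\Omega}$ is bounded and self-adjoint on $L^2_\diamond(\partial\Omega)$. Its derivative in the direction $\eta\in L^\infty(\Omega)$ is the self-adjoint operator given by
\begin{equation*}
\inner{\Lambda'(\tau)[\eta]f,f}=-\int_\Omega\eta\abs{\nabla u_f^\tau}^2\,dx.
\end{equation*}
The following estimate goes back to \cite{KSS,Ike}. We include the usual proof, cf.\ \cite[Lemma~3.1]{HU}.

\begin{proposition}\label{prop:mono}
For $\mu,\tau\in L^\infty_+(\Omega)$ and $f\in L^2_\diamond(\partial\Omega)$,
\begin{equation}\label{eq:mono}
\int_\Omega(\tau-\mu)\abs{\nabla u_f^\tau}^2\,dx\le\inner{(\Lambda(\mu)-\Lambda(\tau))f,f}\le\int_\Omega\frac\tau\mu(\tau-\mu)\abs{\nabla u_f^\tau}^2\,dx.
\end{equation}
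In particular, $\mu\le\tau$ implies $\Lambda(\mu)\ge\Lambda(\tau)$.
\end{proposition}

\begin{proof}
Put $Q_\mu=\inner{\Lambda(\mu)f,f}$ and $Q_\tau=\inner{\Lambda(\tau)f,f}$. By \eqref{eq:weak},
\begin{align*}
0&\le\int_\Omega\mu\abs{\nabla u_f^\mu-\nabla u_f^\tau}^2\,dx=Q_\mu-2Q_\tau+\int_\Omega\mu\abs{\nabla u_f^\tau}^2\,dx,\\
0&\le\int_\Omega\frac1\mu\abs{\mu\nabla u_f^\mu-\tau\nabla u_f^\tau}^2\,dx=-Q_\mu+\int_\Omega\frac{\tau^2}{\mu}\abs{\nabla u_f^\tau}^2\,dx.
\end{align*}
Now use $Q_\tau=\int_\Omega\tau\abs{\nabla u_f^\tau}^2\,dx$.
\end{proof}

\subsection{Characterizing the outer support}

The \emph{admissible test inclusions} are
\begin{equation*}
\A=\{C\subseteq\overline\Omega: C\text{ is closed and }\R^d\setminus C\text{ is connected}\}.
\end{equation*}

\begin{definition}[Outer support]
For $X\subseteq\overline\Omega$, let $X^\bullet$ be the complement of the unbounded component of $\R^d\setminus\overline X$.
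\end{definition}

It is immediate that $X^\bullet$ is the smallest member of $\A$ containing $X$, as in \cite{GS}, and that $\partial X^\bullet\subseteq\overline X$.

\begin{definition}[Indefinite inclusion]\label{def:inc}
Let $D_+,D_-\subseteq\Omega$ be open and disjoint, and let $\gamma_0,\kappa_\pm\in L^\infty_+(\Omega)$ with $\sup\kappa_-<\inf\gamma_0$. We put
\begin{equation*}
\gamma=\gamma_0+\kappa_+\chi_{D_+}-\kappa_-\chi_{D_-},\qquad D=D_+\cup D_-,
\end{equation*}
and fix positive constants $\bL,\bU,\beta$ such that
\begin{equation*}
\bL\le\gamma_0\le\bU,\qquad\kappa_+\le\beta,\qquad\kappa_-\le b:=\tfrac{\beta}{1+\beta}\bL.
\end{equation*}
\end{definition}

This setting is in force from now on, and we write $u_f=u_f^{\gamma_0}$. For measurable $C\subseteq\overline\Omega$, the test operators of \cite{GS} are
\begin{align*}
T_+(C)&=\Lambda(\gamma)-\Lambda(\gamma_0+\beta\chi_C),& T'_+(C)&=\Lambda(\gamma)-\Lambda(\gamma_0)-\beta\Lambda'(\gamma_0)[\chi_C],\\
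T_-(C)&=\Lambda(\gamma_0-b\chi_C)-\Lambda(\gamma),& T'_-(C)&=\Lambda(\gamma_0)-\Lambda(\gamma)-\bU\beta\Lambda'(\gamma_0)[\chi_C].
\end{align*}

Like \cite{GS}, we assume a \emph{unique continuation property} (UCP) of $\gamma_0$ for the converse implications. We need only the following part of it. Let $V\subseteq\Omega$ be open and connected, and suppose that $V$ contains $N\cap\Omega$ for an open set $N$ that meets $\partial\Omega$. If $w\in H^1(V)$ solves $\nabla\cdot(\gamma_0\nabla w)=0$ in $V$ and has vanishing Cauchy data on $N\cap\partial\Omega$, then $w=0$.

\begin{lemma}\label{lem:key}
Let $\gamma_0$ satisfy the UCP, let $F\subseteq\overline\Omega$ be closed, and let $G\subseteq\Omega$ be open. If there is a constant $c$ with
\begin{equation}\label{eq:dom}
\norm{\nabla u_f}_{L^2(G)}\le c\norm{\nabla u_f}_{L^2(F)}\qquad\text{for all }f\in L^2_\diamond(\partial\Omega),
\end{equation}
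then $G\subseteq F^\bullet$.
\end{lemma}

\begin{proof}
Suppose that $x\in G\setminus F^\bullet$, and let $U$ be the component of $\Omega\setminus F$ containing $x$. Choose an open ball $B$ with $\overline B\subset G\cap U$, and two open balls $B_1,B_2$ with disjoint closures in $B$. The set $V=U\setminus(\overline{B_1}\cup\overline{B_2})$ is connected, because $d\ge2$. Some path in $\R^d\setminus F$ leads from $x$ out of $\overline\Omega$. Its first point on $\partial\Omega$ has an open neighbourhood $N$, disjoint from $F\cup\overline B$, such that $N\cap\Omega$ is connected. Then $N\cap\Omega\subseteq V$.

Place a unit source in $B_1$ and a unit sink in $B_2$:
\begin{equation*}
\ell(v)=\frac1{\abs{B_1}}\int_{B_1}v\,dx-\frac1{\abs{B_2}}\int_{B_2}v\,dx.
\end{equation*}
Since $\ell$ vanishes on constants, Poincar\'e's inequality on $B$ and \eqref{eq:dom} give $\abs{\ell(u_f)}\le c'\norm{\nabla u_f}_{L^2(F)}$. Thus $\nabla u_f|_F\mapsto\ell(u_f)$ is a well-defined bounded functional on a subspace of $L^2(F)^d$. By the Riesz theorem there is $J\in L^2(F)^d$ with $\ell(u_f)=\int_FJ\cdot\nabla u_f\,dx$ for all $f$. Let $w\in H^1_\diamond(\Omega)$ solve
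\begin{equation}\label{eq:w}
\int_\Omega\gamma_0\nabla w\cdot\nabla v\,dx=\ell(v)-\int_FJ\cdot\nabla v\,dx\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
It exists because the right-hand side is bounded and vanishes on constants.

Taking $v=u_f$ and using \eqref{eq:weak} gives $\inner{f,w|_{\partial\Omega}}=0$ for all $f$, so $w|_{\partial\Omega}=0$. The right-hand side of \eqref{eq:w} vanishes for $v$ supported in $V$ or in $N$. Hence $w$ solves the homogeneous equation in $V$ with zero Neumann data on $N\cap\partial\Omega$. By the UCP, $w=0$ in $V$.

Finally, take $v\in C_c^\infty(B)$ equal to $1$ near $\overline{B_1}$ and to $0$ near $\overline{B_2}$. Then $\nabla v$ is supported in $V$, and \eqref{eq:w} reads $0=1$.
\end{proof}

Let $Z=\overline{D_+}\cap\overline{D_-}$ be the set where both signs accumulate. The last part of the next theorem requires that $Z$ does not seal off any piece of the exterior of $D^\bullet$:
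\begin{enumerate}
\item[(S)] If $N$ is an open ball that meets $D^\bullet$, and $V$ is a component of $N\setminus D^\bullet$, then $N\cap\partial V\not\subseteq Z$.
\end{enumerate}

\begin{theorem}\label{thm:char}
In the setting of Definition~\ref{def:inc} the following hold.
\begin{enumerate}[\upshape(i)]
\item For measurable $C\subseteq\overline\Omega$ we have $T'_\pm(C)\ge T_\pm(C)$. Moreover, $D_\pm\subseteq C$ implies $T_\pm(C)\ge0$.
\item If $\gamma_0$ satisfies the UCP and $C\subseteq\overline\Omega$ is closed, then $T'_\pm(C)\ge0$ implies $D_\pm\subseteq(C\cup D_\mp)^\bullet$.
\item If $\gamma_0$ satisfies the UCP and {\upshape(S)} holds, then for $C\in\A$,
\begin{equation*}
D^\bullet\subseteq C\iff T_+(C),\,T_-(C)\ge0\iff T'_+(C),\,T'_-(C)\ge0.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
The left inequality in \eqref{eq:mono}, with $\tau=\gamma_0$ and $\mu=\gamma_0+\beta\chi_C$, says that $T'_+(C)\ge T_+(C)$. The right one, with $\mu=\gamma_0-b\chi_C$, gives $T'_-(C)\ge T_-(C)$, since
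\begin{equation*}
\frac{\gamma_0b}{\gamma_0-b}\le\frac{\bU b}{\bL-b}=\bU\beta.
\end{equation*}
If $D_+\subseteq C$ then $\gamma\le\gamma_0+\beta\chi_C$, and if $D_-\subseteq C$ then $\gamma\ge\gamma_0-b\chi_C$. Proposition~\ref{prop:mono} now gives the second claim.
\end{proof}

\begin{proof}[Proof of (ii)]
By \eqref{eq:mono} with $\tau=\gamma_0$ and $\mu=\gamma$,
\begin{equation*}
0\le\inner{T'_\pm(C)f,f}\le\int_\Omega q_\pm\abs{\nabla u_f}^2\,dx,
\end{equation*}
where $q_+=\beta\chi_C-\frac{\gamma_0}{\gamma}(\gamma-\gamma_0)$ and $q_-=\bU\beta\chi_C+(\gamma-\gamma_0)$. Put $F=C\cup\overline{D_\mp}$ and $G=D_\pm\setminus F$. The weight $q_\pm$ is bounded on $F$, is at most a negative constant on $G$, and vanishes elsewhere. Thus \eqref{eq:dom} holds, and Lemma~\ref{lem:key} gives $D_\pm\subseteq F^\bullet=(C\cup D_\mp)^\bullet$.
\end{proof}

\begin{proof}[Proof of (iii)]
By (i), each condition implies the next. It remains to show that the last one forces $D\subseteq C$, and hence $D^\bullet\subseteq C$. By (ii), the sets $(C\cup D_+)^\bullet$, $(C\cup D_-)^\bullet$ and $(C\cup D)^\bullet$ coincide. Their common complement $W$ therefore satisfies
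\begin{equation*}
\partial W\subseteq(C\cup\overline{D_+})\cap(C\cup\overline{D_-})=C\cup Z.
\end{equation*}
Suppose that $D\not\subseteq C$. Then $W$ is a non-empty proper open subset of the connected set $\R^d\setminus C$, so it has a boundary point $x\notin C$. In particular $x\in Z\subseteq D^\bullet$. Let $N$ be a ball about $x$ disjoint from $C$, and let $V$ be a component of $N\setminus D^\bullet$ that meets $W$. As $V$ is connected and avoids $C\cup\overline D$, it lies in $W$. The points of $N\cap\partial V$ belong to $D^\bullet$, hence not to $W$. So $N\cap\partial V\subseteq\partial W\setminus C\subseteq Z$, contradicting (S).
\end{proof}

Define
\begin{equation*}
\M_\pm=\{C\in\A:T_\pm(C)\ge0\},\qquad\M=\M_+\cap\M_-,
\end{equation*}
and define $\M'_\pm$ and $\M'$ in the same way from $T'_\pm$. Since $D^\bullet\in\A$, we obtain the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:char}(iii), $\M=\M'$ and $D^\bullet=\bigcap\M$.
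\end{corollary}

\begin{remark}[Related to condition (S)]\label{rem:geo}
A point of $\partial D^\bullet$ lies in $D_\pm^\bullet$ exactly when it lies in $\overline{D_\pm}$. The technical assumption in \cite[Definition~2.5]{GS} therefore says that $\partial D^\bullet\setminus Z$ is dense in $\partial D^\bullet$. Call this (S$_0$). It is (S) with the whole of $N\setminus D^\bullet$ in place of each of its components.
\begin{enumerate}[(i)]
\item Condition (S) holds whenever $Z\cap\partial D^\bullet=\emptyset$, however rough $D$ is, because $N\cap\partial V$ is a non-empty subset of $\partial D^\bullet$.

It also follows from (S$_0$) if each $x\in\partial D^\bullet$ has arbitrarily small open neighbourhoods $N'$ with $N'\setminus D^\bullet$ connected, as for a Lipschitz boundary. Indeed, take $x\in N\cap\partial V$ and such an $N'\subseteq N$. Then $N'\setminus D^\bullet\subseteq V$, so $N'\cap\partial D^\bullet\subseteq\partial V$, and (S$_0$) supplies a point of this set outside $Z$.

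\item When $D^\bullet\not\subseteq C$, the proof in \cite{GS} picks a connected, relatively open $U\subseteq\overline\Omega$ that meets $\partial\Omega$ and $D_\pm$ but avoids $C\cup D_\mp$. Such a set lies outside $(C\cup D_\mp)^\bullet$. So whenever it exists, parts (i) and (ii) of Theorem~\ref{thm:char} show that neither $T_\pm(C)$ nor $T'_\pm(C)$ is positive semi-definite, without any use of (S).

\item Condition (S$_0$) does not guarantee that $U$ exists. In a large disk in $\R^2$, let
\begin{equation*}
R_j=\bigl(-\tfrac1{2j-1},-\tfrac1{2j}\bigr)\times(-1,1),\qquad D_+=\bigcup_{j\ge1}R_{2j},\qquad D_-=\bigcup_{j\ge1}R_{2j-1}.
\end{equation*}
Then $D^\bullet=\overline D$ and $Z=\{0\}\times[-1,1]$, and (S$_0$) holds. The set
\begin{equation*}
C=\bigl([-2,0]\times[-1,1]\bigr)\setminus\bigl((-\tfrac32,0]\times(-\tfrac12,\tfrac12)\bigr)
\end{equation*}
belongs to $\A$ and does not contain $D$. A connected, relatively open set that joins $\partial\Omega$ to $D$ outside $C$ must meet $Z$, and so meets both $D_+$ and $D_-$. Neither the argument of \cite{GS} nor ours applies to such a pair $(D,C)$. We do not know whether Theorem~\ref{thm:char}(iii) holds under (S$_0$) alone.
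\end{enumerate}
\end{remark}

\section{Regularizing the tests}\label{sec:reg}

This section uses neither the UCP nor any geometric condition, and the proof of the main theorem is independent of the results above.

The error model is that of \cite{GS}. For $h>0$, the approximate forward maps $\Lambda_h(\tau)$ are bounded self-adjoint operators on $L^2_\diamond(\partial\Omega)$ with
\begin{equation}\label{eq:model}
\norm{\Lambda(\tau)-\Lambda_h(\tau)}\le\omega(h)\norm{\tau}_{L^\infty(\Omega)}\quad\text{for all }\tau\in L^\infty_+(\Omega),\qquad\lim_{h\to0}\omega(h)=0.
\end{equation}
Their compactness, assumed in \cite{GS}, is not needed. The measured datum is $\Lambda_h(\gamma)+N^\delta$, where $N^\delta$ is self-adjoint and $\norm{N^\delta}\le\delta$. Let $T^h_\pm(C)$ be $T_\pm(C)$ with $\Lambda_h$ in place of $\Lambda$. Inserting the measured datum gives the operators
\begin{equation*}
T_\pm^{h,\delta}(C)=T^h_\pm(C)\pm N^\delta.
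\end{equation*}
For regularization parameters $\alpha,\alpha_\pm\colon\A\to\R$, put
\begin{align*}
\M_\alpha(S)&=\{C\in\A:S(C)+\alpha[C]\Id\ge0\},\\
\M_{\alpha_+,\alpha_-}(S_+,S_-)&=\M_{\alpha_+}(S_+)\cap\M_{\alpha_-}(S_-).
\end{align*}
Finally, let $K=2(\bU+\beta)$.

\begin{theorem}\label{thm:conv}
Let $\aL_\pm(h,\delta)\le\alpha_\pm(h,\delta)[C]\le\aU_\pm(h,\delta)$ for all $C\in\A$ and $h,\delta>0$, where
\begin{equation}\label{eq:par}
\delta-\aL_\pm(h,\delta)\le\inf_{C\in\M}\inf\sigma(T^h_\pm(C)),\qquad\lim_{h,\delta\to0}\aU_\pm(h,\delta)=0.
\end{equation}
Then for every $\lambda>0$ there is $\epsilon_\lambda>0$ such that, for all $h,\delta\in(0,\epsilon_\lambda]$,
\begin{equation}\label{eq:both}
\M\subseteq\M_{\alpha_+(h,\delta),\alpha_-(h,\delta)}(T_+^{h,\delta},T_-^{h,\delta})\subseteq\M_{\lambda,\lambda}(T_+,T_-).
\end{equation}
If \eqref{eq:par} holds with $\M_\pm$ in place of $\M$, then likewise
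\begin{equation}\label{eq:one}
\M_\pm\subseteq\M_{\alpha_\pm(h,\delta)}(T_\pm^{h,\delta})\subseteq\M_\lambda(T_\pm).
\end{equation}
More precisely, the left inclusions hold for all $h,\delta>0$, and the right ones hold as soon as $\aU_\pm(h,\delta)+\delta+K\omega(h)\le\lambda$.
\end{theorem}

\begin{proof}
The two conductivities in $T_\pm(C)$ are bounded by $\bU+\beta$, so \eqref{eq:model} gives $\norm{T^h_\pm(C)-T_\pm(C)}\le K\omega(h)$. Together with $\norm{N^\delta}\le\delta$ this yields, for every $C\in\A$,
\begin{equation}\label{eq:sandwich}
T^h_\pm(C)+(\aL_\pm-\delta)\Id\ \le\ T_\pm^{h,\delta}(C)+\alpha_\pm[C]\Id\ \le\ T_\pm(C)+\bigl(\aU_\pm+\delta+K\omega(h)\bigr)\Id.
\end{equation}
The first condition in \eqref{eq:par} says that the left member is positive semi-definite for $C\in\M$, respectively for $C\in\M_\pm$. Then so is the middle member, which proves the left inclusions. If the middle member is positive semi-definite, then so is the right member. Since $\aU_\pm+\delta+K\omega(h)$ tends to zero and does not depend on $C$, this proves the right inclusions.
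\end{proof}

\begin{corollary}\label{cor:limit}
Under the hypotheses of Theorem~\ref{thm:conv}, the middle family in \eqref{eq:both} contains each $C\in\M$ for all $h,\delta>0$, and omits each $C\in\A\setminus\M$ for all sufficiently small $h,\delta$. Hence its set-theoretic limit as $h,\delta\to0$, and its intersection over all $h,\delta>0$, both equal $\M$. The same holds for \eqref{eq:one} and $\M_\pm$.
\end{corollary}

\begin{proof}
If $T_\pm(C)\not\ge0$, then $T_\pm(C)+\lambda\Id\not\ge0$ for some $\lambda>0$. Apply the theorem with this $\lambda$.
\end{proof}

\begin{remark}[Related to Theorem~\ref{thm:conv}]\leavevmode
\begin{enumerate}[1.]
\item \textbf{Regularization parameters.} The choice $\alpha_\pm=\aL_\pm=\aU_\pm=\delta+K\omega(h)$ is always admissible, since $T^h_\pm(C)\ge-K\omega(h)\Id$ for $C\in\M_\pm$. It gives \eqref{eq:both} and \eqref{eq:one} with $\lambda=2(\delta+K\omega(h))$.
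\item \textbf{Linearized tests.} Suppose, as in \cite{GS}, that $\Lambda_h$ is differentiable and
\begin{equation*}
\norm{\Lambda'(\tau)[\eta]-\Lambda_h'(\tau)[\eta]}\le\omega(h)\norm{\tau}_{L^\infty(\Omega)}\norm{\eta}_{L^\infty(\Omega)}.
\end{equation*}
Then \eqref{eq:sandwich} holds for $T'_\pm$ with $K+\beta\bU\max\{1,\bU\}$ in place of $K$. The theorem and its corollary follow for $\M'$ and $\M'_\pm$.
\end{enumerate}
\end{remark}

\section{Conclusions}

The convergence theorem of Garde and Staboulis follows in full from one two-sided operator inequality, with an explicit bound in terms of the noise, the modelling error and the regularization parameter. The exact tests can be analysed with a single auxiliary potential for the background conductivity. Under the UCP and (S), the two results together show that an admissible set passes the regularized tests at every error level if and only if it contains $D^\bullet$. Whether (S) can be relaxed to (S$_0$) in this last statement is left open.

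\begin{thebibliography}{99}

\bibitem{Bru} M.~Br\"uhl. Explicit characterization of inclusions in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 32:1327--1341, 2001.

\bibitem{CDGH} V.~Candiani, J.~Dard\'e, H.~Garde, and N.~Hyv\"onen. Monotonicity-based reconstruction of extreme inclusions in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 52:6234--6259, 2020.

\bibitem{GJZ} H.~Garde, D.~Johansson, and T.~Zacharopoulos. Direct reconstruction of anisotropic self-adjoint inclusions in the Calder\'on problem. arXiv:2509.10994, 2025.

\bibitem{GS1} H.~Garde and S.~Staboulis. Convergence and regularization for monotonicity-based shape reconstruction in electrical impedance tomography. \emph{Numer. Math.}, 135:1221--1251, 2017.

\bibitem{GS} H.~Garde and S.~Staboulis. The regularized monotonicity method: detecting irregular indefinite inclusions. \emph{Inverse Probl. Imaging}, 13:93--116, 2019. arXiv:1705.07372.

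\bibitem{Geb} B.~Gebauer. Localized potentials in electrical impedance tomography. \emph{Inverse Probl. Imaging}, 2:251--269, 2008.

\bibitem{HU} B.~Harrach and M.~Ullrich. Monotonicity-based shape reconstruction in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 45:3382--3403, 2013.

\bibitem{Ike} M.~Ikehata. Size estimation of inclusion. \emph{J. Inverse Ill-Posed Probl.}, 6:127--140, 1998.

\bibitem{KSS} H.~Kang, J.~K. Seo, and D.~Sheen. The inverse conductivity problem with one measurement: stability and estimation of size. \emph{SIAM J. Math. Anal.}, 28:1389--1405, 1997.

\bibitem{TR} A.~Tamburrino and G.~Rubinacci. A new non-iterative inversion method for electrical resistance tomography. \emph{Inverse Problems}, 18:1809--1829, 2002.

\end{thebibliography}

\end{document}
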